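\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\Hilb}[1]{#1\text{-}\mathrm{Hilb}(\C^2)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

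\title{$G$-graphs and $G$-clusters\\ for all finite subgroups of $\GL(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $G$-graph is a distinguished basis for the coordinate rings of the $G$-clusters in an open set of $\Hilb{G}$. Such bases have been calculated for cyclic and for binary dihedral groups. We give one formula which produces a $G$-graph at every point of the exceptional divisor, for every finite subgroup $G\subset\GL(2,\C)$. At a torus-fixed point, and for $G$ small, the graph is obtained by differentiating at most two symmetrized monomials, whose exponents are read from a Newton polygon. We also find the equations of the universal $G$-cluster and the graded characters of the graphs. If there are $m$ exceptional curves, then $m+1$ of these graphs cover $\Hilb{G}$, and no smaller collection of homogeneous $G$-graphs does.
\end{abstract}

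\section{Introduction}

For an abelian group $G$, the Hilbert scheme of $G$-clusters of Ito and Nakamura \cite{IN99} can be calculated by hand. The tool is Nakamura's notion of a $G$-graph \cite{Nak01}, a set of monomials which is a basis of the coordinate ring of every cluster in an affine chart. In dimension two the $G$-graphs are Young diagrams with at most two corners, determined by a continued fraction \cite{Kidoh,Ito02}.

For non-abelian groups monomials are no longer enough. Ito and Nakamura \cite{IN99} found the ideals of the clusters for the subgroups of $\SL(2,\C)$ case by case, and Leng \cite{Leng} introduced $G$-graphs for the binary dihedral ones. The work closest to ours is that of Nolla de Celis \cite{NdC1,NdC2}. He classified the $G$-graphs of the small binary dihedral groups $\mathrm{BD}_{2n}(a)\subset\GL(2,\C)$ into four types, joined their ideals by one-parameter families, and deduced an open cover of $\Hilb{G}$. For a general small group, Ishii \cite{Ish02} and Ishii and Nakamura \cite{IsN} determined which representations generate the ideal of a cluster, without giving polynomials that realize them. To our knowledge no list of $G$-graphs was available for the infinite tetrahedral, octahedral and icosahedral families. The construction of \cite{NdC1} glues two graphs of a cyclic subgroup of index two, and these groups have no such subgroup.

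In this paper we treat all finite subgroups of $\GL(2,\C)$ together. There are two ideas. The first is that a Young diagram is recovered from its corners by differentiation. We therefore look for $G$-graphs which are closed under partial derivatives, that is, for inverse systems in the sense of Macaulay \cite{Mac}, and we only have to find their corners. The second is to use, in place of a normal subgroup, the stabilizer $H$ of an arbitrary line $y=0$. Suppose that $G$ is small, so that $H$ is cyclic, say of order $n$ and index $k$. To two consecutive points $\frac1n(r,s)$, $\frac1n(u,v)$ of a Newton polygon of $H$ we attach the monomials
\[
x^{s-v-1+(k-1)r}\,y^{u-1}\qquad\text{and}\qquad x^{s-1+(k-1)u}\,y^{u-r-1}.
\]
For $k=1$ these are the corners of Nakamura's diagram. In Theorem \ref{thm:graphs} we prove that in general one obtains the corners of a $G$-graph by averaging them over $G$ against a character and applying certain differential operators. The operators are minors of the syzygy matrix of an explicit list of monomials in Klein's forms, and they are equal to $1$ for all but fifteen of the small tetrahedral, octahedral and icosahedral groups. Theorem \ref{thm:families} gives the one-parameter families joining these graphs and shows that the list is complete. Proposition \ref{prop:refl} removes the assumption that $G$ is small.

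Along the way we obtain minimal generators for the ideals of the clusters supported at the origin, and equations for the universal cluster (Theorem \ref{thm:ideals}). In Theorem \ref{thm:cover} we show that the least number of homogeneous $G$-graphs needed to cover $\Hilb{G}$ is $m+1$, where $m$ is the number of exceptional curves. This is an improvement also for dihedral groups, where the cover of \cite{NdC1,NdC2} has $m+2$ members.

Our proofs rest on the theorems of Wunram \cite{Wun88} and Ishii \cite{Ish02}. Describing line bundles on the resolution by monomials in Klein's forms is in the spirit of Neumann and Wahl \cite{NW} and Donten-Bury \cite{DB}, and building the special bundles out of these line bundles goes back to Wunram (see also \cite{VdB}). The special representations themselves were classified by Iyama and Wemyss \cite{IW08,IW19}.

Section \ref{sec:back} collects background material, and Section \ref{sec:groups} describes the resolution and its line bundles. Section \ref{sec:GHilb} introduces closed $G$-graphs, which are calculated in Section \ref{sec:graphs}. The families and the open cover are in Section \ref{sec:cover}. In Section \ref{sec:char} we find the degrees in which each representation occurs in a $G$-graph.

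\section{Background on quotient surface singularities}\label{sec:back}

Let $G\subset\GL(2,\C)$ be finite. We write $S=\C[x,y]$, $\mm=\Span{x,y}$, $A=S^G$ and $\mm_A=\mm\cap A$, and we let $Y\to X=\Spec A$ be the minimal resolution. The group $G$ is \emph{small} if it acts freely outside the origin. Until Section \ref{sec:refl} we assume that $G$ is small and nontrivial. The character by which $G$ acts on $dx\wedge dy$ is denoted by $\kappa$.

Let $H=\Span{\frac1n(1,a)}$ be a small cyclic group. A point $e=\frac1n(r,s)$ of the lattice $\mathbb L=\Z^2+\Z\cdot\frac1n(1,a)$ defines a valuation, whose value on a polynomial is the minimum of $(ri+sj)/n$ over its monomials $x^iy^j$. A basis $e=\frac1n(r,s)$, $e'=\frac1n(u,v)$ of $\mathbb L$ with $su-rv=n$ defines a toric chart $\C^2$ with coordinates
\begin{equation}\label{eq:chart}
\xi=x^s/y^r,\qquad \eta=y^u/x^v,\qquad d\xi\wedge d\eta=n\,x^{s-v-1}y^{u-r-1}\,dx\wedge dy.
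\end{equation}
The divisors corresponding to $e$ and $e'$ are $\eta=0$ and $\xi=0$ respectively.

The singularity of $X$ is rational, and we use the following standard facts \cite{Art66,Lip69}. We have $H^1(\OO_Y)=0$, and $H^2$ vanishes on all coherent sheaves. Consequently
\begin{equation}\label{eq:van}
H^1(\mathcal F)=0\text{ and $\mathcal G$ globally generated}\quad\Longrightarrow\quad H^1(\mathcal F\otimes\mathcal G)=0.
\end{equation}
A line bundle of nonnegative degree on every exceptional curve is globally generated. This applies to $\omega_Y$, which has degree $-E^2-2$ on $E$. Finally $\mm_A\OO_Y=\OO_Y(-\sum z_EE)$, where $\sum z_EE$ is the fundamental cycle.

A vector bundle $\mathcal F$ on $Y$ is \emph{full} if it is globally generated and $H^1(\mathcal F^\vee\otimes\omega_Y)=0$. By Esnault \cite{Esn85}, $H^0(\mathcal F)$ is then reflexive and $\mathcal F$ is its pullback modulo torsion. Hence an isomorphism between two full bundles outside the exceptional divisor extends to $Y$.

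\section{Small subgroups of $\GL(2,\C)$}\label{sec:groups}

Suppose that $G$ is not cyclic, and let $N$ be the order of its subgroup of scalars. The image $\overline G\subset\mathrm{PGL}(2,\C)$ has three non-free orbits in $\PP^1$, with stabilizers of orders $p_1,p_2,p_3$. Their reduced equations $f_1,f_2,f_3$ are the \emph{Klein forms}. They are semi-invariant, and the powers $f_i^{p_i}$ span a pencil $\Pi$ of semi-invariants with a common character, which defines the quotient map $\PP^1\to\PP^1/\overline G$ (see \cite[Chapter 4]{Spr}). A homogeneous semi-invariant is a product of Klein forms and members of $\Pi$. Therefore the semi-invariants of any given character are spanned by \emph{Klein monomials} $f_1^{a_1}f_2^{a_2}f_3^{a_3}$, and even by the \emph{reduced} ones, those with $a_3<p_3$.

\subsection{The branches of the resolution}

Take any line $\ell\subset\C^2$ through the origin. We may assume that $G$ is unitary, and we choose unitary coordinates in which $\ell$ is $y=0$. The stabilizer $H$ of $\ell$ is diagonal and small, so $H=\Span{\frac1n(1,a)}$. Write $n=Np$ and $k=[G:H]$. The $k$ lines in the orbit of $\ell$ have a semi-invariant equation
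\begin{equation}\label{eq:f}
f=x^{k-1}y\cdot\epsilon,
\end{equation}
where $\epsilon$ is a polynomial in $(y/x)^p$ with constant term $1$. Either $p=1$ and $f\in\Pi$, or $f$ is a Klein form. In the second case we number the Klein forms so that $f=f_1$.

Let $e_j=\frac1n(r_j,s_j)$, for $0\le j\le l$, be the lattice points on the compact boundary of the convex hull of the nonzero points of $\mathbb L$ in the cone $0\le r\le s$. They run from $e_0=\frac1n(0,n)$ to $e_l=\frac1n(p,p)$, and they define the minimal resolution $Y_\ell$ of $\Spec\C[x,y/x]^H$. We write $\nu_j$ for the valuation of $e_j$.

Let $B$ be the blowup of $\C^2$ at the origin. Then $Y$ is the minimal resolution of $B/G$, and its exceptional divisor consists of a central curve $\PP^1/\overline G$ and three chains \cite{Bri}. The map $B/H\to B/G$ is \'etale at the point given by the direction $\ell$, so there is an \'etale map to $Y$ from a neighbourhood of the fibre of $Y_\ell$ over this point. Let $E_j\subset Y$ be the curve corresponding to $e_j$. We call $E_0,\dots,E_l$ the \emph{branch} of $\ell$. Here $E_0$ is the strict transform of the image of $\ell$, $E_l$ is the central curve, and $E_1,\dots,E_{l-1}$ is one of the three chains if $p>1$. If $p=1$ then $l=1$.

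Put $P_j=E_j\cap E_{j+1}$. The functions \eqref{eq:chart} attached to $e_j,e_{j+1}$ are \'etale coordinates at $P_j$, and for $0<j<l$ also along $E_j\setminus\{P_{j-1}\}$. At all these points $\epsilon$ is regular with value $1$. As $\ell$ varies, the $P_j$ run through the points of $Y$ fixed by the scalar action of $\C^*$. In particular the lines with $p=1$ account for the general points of the central curve.

If $G$ is cyclic we use the same notation with a single branch. We take $H=G$, $k=1$ and $f=y$, we regard all monomials in $x,y$ as reduced Klein monomials, and we let the $e_j$ run through the whole positive quadrant, up to $e_l=\frac1n(n,0)$. In this case neither $E_0$ nor $E_l$ is exceptional.

\subsection{Line bundles and Klein monomials}

Fix an exceptional curve $E=E_j$, and write $(r,s)=(r_j,s_j)$ and $z=z_E$. Let $\chi_E$ be the character of $f^r$. We define a line bundle, whose local sections are $\chi_E$-semi-invariant rational functions, by
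\[
L_E=f^r\cdot\OO_Y(D),\qquad D=\sum_{i<j}\frac{rs_i-sr_i}{n}\,E_i .
\]

\begin{lem}\label{lem:L}
\begin{enumerate}
\item[(i)] $L_E$ has degree $1$ on $E$ and degree $0$ on the other exceptional curves. It is generated by $f^r$ along $E\setminus\{P_{j-1}\}$, and by $f^rx^s/y^r$ in the chart at $P_{j-1}$.
\item[(ii)] $\Lambda:=H^0(L_E)$ consists of the $\chi_E$-semi-invariants $F\in S$ with $\nu_j(F/f^r)\geq0$.
\item[(iii)] $\mm_A\Lambda$ consists of those with $\nu_j(F/f^r)\ge z$, and $\dim\Lambda/\mm_A\Lambda=z+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number $(rs_i-sr_i)/n$ is linear in $e_i$, and takes the values $r$, $1$, $0$ for $i=0$, $j-1$, $j$. Since $e_{i-1}+e_{i+1}=-E_i^2\,e_i$ for $0<i<j$, we get $D\cdot E_i=0$ for these $i$, and $D\cdot E=1$. The remaining exceptional curves do not meet $D$. Near $P_{j-1}$ we have $D=E_{j-1}$, which has equation $y^r/x^s$.

(ii) Let $F=f^r\varphi$, with $\varphi$ a rational function on $Y$. The divisor $\Div\varphi+D$ is effective outside the exceptional locus exactly when $F\in S$, and its coefficient along $E$ is $\nu_j(F/f^r)$. Suppose that $F\in S$ and that this coefficient is nonnegative. Write $\Div\varphi+D=D^+-D^-$, with $D^\pm$ effective and without common components. Then $D^-$ is exceptional and does not contain $E$, so $0=L_E\cdot D^-\ge-(D^-)^2$. By negative definiteness $D^-=0$.

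(iii) Since $L_E$ is globally generated, $\Lambda\to H^0(\OO_E(1))$ is onto. Choose $\sigma\in\Lambda$ whose only zero on $E$ lies on no other exceptional curve. As the exceptional divisor is connected, (i) shows that $\sigma$ has no zeros on the other exceptional curves. So the divisor $C$ of $\sigma$ is finite over $X$, and meets the exceptional divisor transversally in one point of $E$. From $H^1(\OO_Y)=0$ we get $\Lambda/A\sigma=H^0(L_E|_C)$, and hence
\[
\Lambda/(\C\sigma+\mm_A\Lambda)\cong\OO_C/\mm_A\OO_C\cong\C[t]/(t^z).
\]
The elements of $\mm_A\Lambda$ vanish to order at least $z$ along $E$. In particular $\sigma\notin\mm_A\Lambda$, which gives the dimension. Conversely, a section vanishing to order at least $z$ along $E$ lies in $c\sigma+\mm_A\Lambda$ for some $c\in\C$, and restriction to $E$ shows that $c=0$.
\end{proof}

For the central curve, $\chi_E$ is the character of $\Pi$ and $\nu_l=\frac1N\deg$ on homogeneous polynomials. So $\Lambda$, and with it $L_E$, is independent of the line $\ell$. In the next definition we take a line for which $f$ is a Klein form.

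If two Klein monomials have the same degree and character, their ratio is a function on $\PP^1/\overline G$, so their exponents agree modulo $p_1,p_2,p_3$. If they are distinct and reduced, they therefore vanish to different orders along $\ell$. It follows that the reduced monomials of a given character are linearly independent, and that $\nu_j$ of a linear combination of them is the minimum of the values on its terms. Thus Lemma \ref{lem:L} justifies the following.

\begin{defn}\label{def:mu}
We denote by $\mu_0,\dots,\mu_z$ the reduced Klein monomials $\mu$ of character $\chi_E$ with
\[
0\le\nu_j(\mu/f^r)<z .
\]
They generate $\Lambda$ over $A$. Exactly two of them are nonzero on $E$, and we call these $\mu_0=f^r$ and $\mu_1$.
\end{defn}

The integer $z$ is the least value of $\nu_j$ on a nonconstant invariant Klein monomial, so the list can be written down from the Newton polygon. For the central curve $\mu_0,\mu_1$ is a basis of $\Pi$. For any other curve, $\mu_1/\mu_0$ restricts on $E$ to a monomial with a simple pole at $P_{j-1}$, that is, to a multiple of $x^s/y^r$. In both cases
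\begin{equation}\label{eq:degmu}
\deg\mu_0=kr,\qquad\deg\mu_1=kr+s-r .
\end{equation}

The $\mu_i$ have no common zero in $\C^2\setminus\{0\}$, because they generate $L_E$. Their syzygies form a $G$-stable graded free submodule of $S^{z+1}$ of rank $z$. Choose a homogeneous basis of it spanning a $G$-stable vector space $V_E$, and take this basis as the rows of a matrix with columns $c_0,\dots,c_z\in S^z$. Thus $\sum\mu_ic_i=0$, and each $c_i$ is an element of $\Hom_G(V_E,S)$. By the Hilbert--Burch theorem we can normalize the matrix so that the minor omitting $c_i$ is $(-1)^i\mu_i$. In particular $\det V_E=\chi_E$.

\begin{defn}\label{def:theta}
The vector $\theta_E=(\theta_1,\dots,\theta_z)\in S^z$ is defined by
$\theta_E\cdot\gamma=\det(\gamma,c_2,\dots,c_z)$ for $\gamma\in S^z$.
\end{defn}

By construction
\begin{equation}\label{eq:theta}
\theta_E\cdot c_0=-\mu_1,\qquad\theta_E\cdot c_1=\mu_0,\qquad\theta_E\cdot c_i=0\quad(i\ge2).
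\end{equation}

\begin{rem}\label{rem:reduced}
If $z=1$ then $c_0=-\mu_1$, $c_1=\mu_0$ and $\theta_E=1$. This holds for every $E$ when $G$ is cyclic or the central curve has self-intersection at most $-3$. In Brieskorn's list \cite{Bri} only $3$ tetrahedral, $4$ octahedral and $8$ icosahedral groups fail this condition.
\end{rem}

\section{$G$-Hilb and closed $G$-graphs}\label{sec:GHilb}

A \emph{$G$-cluster} is a subscheme of $\C^2$ defined by a $G$-stable ideal $I$ with $S/I\cong\C[G]$ as a representation. We write $I_P$ for the ideal corresponding to a point $P$ of the moduli space $\Hilb{G}$. The tautological bundle $\RR$ has fibres $S/I_P$, and for a representation $\rho$ we put $\RR_\rho=\Hom_G(\rho,\RR)$. The trivial representation is $\rho_0$.

\begin{thm}[{\cite{Ish02,Wun88}; see also \cite[\S\S2--3]{IsN}}]\label{thm:Ishii}
Let $G$ be small. Then $\Hilb{G}=Y$, the bundles $\RR_\rho$ are full, and $H^0(\RR)=S$. The nontrivial irreducible $\rho$ with $H^1(\RR_\rho^\vee)=0$, called \emph{special}, are in bijection with the exceptional curves. The special representation $\rho_E$ of $E$ has dimension $z_E$, and $\RR_{\rho_E}$ has degree $1$ on $E$ and degree $0$ on the other exceptional curves. If $P$ lies on the exceptional divisor, then
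\[
I_P/\mm I_P\cong\rho_0\oplus\bigoplus_{E\ni P}\rho_E .
\]
\end{thm}

We use the definition of $G$-graph from \cite{NdC1}, identifying a graph with the vector space that it spans.

\begin{defn}\label{def:graph}
A \emph{$G$-graph} is a $G$-submodule $\Gamma\subset S$ isomorphic to $\C[G]$, such that the set of monomials occurring in elements of $\Gamma$ is closed under taking divisors. It defines the open set
\[
U_\Gamma=\{P\in\Hilb{G}:\ S=\Gamma\oplus I_P\}.
\]
We say that $\Gamma$ is \emph{homogeneous} if it is a graded subspace, and \emph{closed} if it is stable under $\partial_x$ and $\partial_y$.
\end{defn}

Stability under derivatives implies the condition on divisors in every linear coordinate system. For diagonal groups, Nakamura's graphs are the closed graphs spanned by monomials.

Give $S$ the Hermitian product, linear in the first variable, for which the monomials are orthogonal and $(x^iy^j,x^iy^j)=i!\,j!$. It is invariant under unitary changes of coordinates. The adjoint of multiplication by $F$ is the operator $F^*=\overline F(\partial_x,\partial_y)$, where the bar conjugates the coefficients.

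\begin{lem}\label{lem:Mac}
The map $P\mapsto\Gamma_P:=I_P^\perp$ is a bijection from the $G$-clusters supported at the origin to the closed $G$-graphs. We have $P\in U_{\Gamma_P}$, and $\Gamma_P$ is homogeneous if and only if $P$ is fixed by $\C^*$.
\end{lem}

\begin{proof}
Taking orthogonal complements is a bijection between subspaces containing a power of $\mm$ and finite-dimensional subspaces, and corresponding subspaces are complementary in $S$. It preserves $G$-stability and homogeneity, and it exchanges stability under $x,y$ with stability under $\partial_x,\partial_y$.
\end{proof}

We write $\mathcal D(F_1,F_2,\dots)$ for the span of the $F_i$ and all their partial derivatives, allowing a vector of polynomials to stand for the list of its entries. For a linear character $\psi$ we put $[F]_\psi=\sum_{g\in G}\overline{\psi(g)}\,gF$.

\begin{exa}
For cyclic $G$, the origin of the chart \eqref{eq:chart} has ideal $\Span{x^s,y^u,x^{s-v}y^{u-r}}$ \cite{Kidoh}. Its closed graph is the Young diagram $\mathcal D(x^{s-v-1}y^{u-1},\,x^{s-1}y^{u-r-1})$.
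\end{exa}

\section{$G$-graphs for finite subgroups of $\GL(2,\C)$}\label{sec:graphs}

We first find the generators of $I_P$. They allow us to locate the socle of $S/I_P$, which in turn gives the corners of $\Gamma_P$.

\subsection{The ideals of the $G$-clusters}

\begin{lem}\label{lem:bundle}
We have $V_E\cong\rho_E$, and there is an exact sequence
\[
0\longrightarrow L_E^{-1}\xrightarrow{(\mu_i)}\OO_Y^{z+1}\xrightarrow{(c_i)}\RR_{\rho_E}\longrightarrow0 .
\]
Hence $\RR_{\rho_E}|_E=\OO_E(1)\oplus\OO_E^{z-1}$, where the first summand is generated by $c_0,c_1$ and the second by $c_2,\dots,c_z$. The vector $\theta_E$ defines a map $\RR_{\rho_E}\to L_E$ whose restriction to $E$ is an isomorphism on the first summand and zero on the second.
\end{lem}

\begin{proof}
The cokernel $\mathcal Q$ of the first map is a globally generated bundle with determinant $L_E$. The sequence $0\to\mathcal Q^\vee\to\OO_Y^{z+1}\to L_E\to0$ is exact on global sections, so $H^1(\mathcal Q^\vee)=0$, and $\mathcal Q$ is full by \eqref{eq:van}. On $\C^2\setminus\{0\}$ the matrix $(c_0,\dots,c_z)$ has rank $z$, with kernel spanned by $(\mu_i)$. It therefore identifies the full bundles $\mathcal Q$ and $\RR_{V_E}$ outside the exceptional divisor, and so on all of $Y$.

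By Theorem \ref{thm:Ishii} every irreducible summand of $V_E$ is trivial or special. One of them is $\rho_E$, because $L_E\cdot E=1$. As $\dim\rho_E=z=\dim V_E$, there are no others. The remaining statements follow from \eqref{eq:theta} and the vanishing of $\mu_2,\dots,\mu_z$ on $E$.
\end{proof}

For $P\in Y$ let $\mu_i(P)$ be the value of the section $\mu_i$ in some trivialization of the fibre of $L_E$, and put
\[
w_E(P)=\sum_{i=0}^z\mu_i(P)\,c_i\in S^z .
\]
If $P\in E$, only the first two terms survive.

\begin{thm}\label{thm:ideals}
Let $G$ be small.
\begin{enumerate}
\item[(i)] Let $P$ lie on the exceptional divisor, and let $h$ be an invariant Klein monomial generating $\mm_A\OO_{Y,P}$. Then $I_P$ is minimally generated by $h$ and the entries of the vectors $w_E(P)$, for the one or two exceptional curves $E$ through $P$.
\item[(ii)] The universal cluster in $Y\times\C^2$ is defined as a scheme by the equations $w_E(P)=0$ for all exceptional $E$, together with $F(x,y)=F(P)$ for $F$ in a set of generators of $A$.
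\end{enumerate}
\end{thm}

\begin{proof}
The ideal $I_P$ consists of the global sections of $\RR$ vanishing at $P$. By Lemma \ref{lem:bundle} it contains the entries of $w_E(P)$, for every $P$ and $E$. In (i) it also contains $h$, which exists because $\mm_A\OO_Y$ is invertible and $\mm_A$ is spanned by Klein monomials. By Theorem \ref{thm:Ishii}, it is enough to show that $h$ and $w_E(P)$, for $E\ni P$, are nonzero modulo $\mm I_P$.

For $F\in\mm$, multiplication by $F$ followed by averaging over $G$ is a map of sheaves $\RR\to\OO_Y$. It sends global sections into $\mm_A$, so its image lies in $\mm_A\OO_Y$. Hence every invariant in $\mm I_P$ vanishes at $P$ as a section of $\mm_A\OO_Y$, and $h\notin\mm I_P$.

Now consider the $G$-equivariant $S$-module $M=H^0(\RR\otimes\OO_E(-P))$, which has finite length and is supported at the origin. Restriction to $E$ gives an $S$-linear map $I_P\to M$. By Lemma \ref{lem:bundle}, $M$ contains exactly one copy of $\rho_E$, spanned by the image of $w_E(P)$. The same lemma gives a surjection $\RR_{\rho_E}^\vee\to\OO_E(-P)$. Its kernel has no $H^1$, since $H^0(\OO_E(-P))=H^1(\RR_{\rho_E}^\vee)=0$. By \eqref{eq:van} the induced map $\Hom(\RR_{\rho_E},\RR)\to M$ is onto. The natural map $\rho_E\otimes S\to\Hom(\RR_{\rho_E},\RR)$ is an isomorphism away from the origin, with reflexive source and torsion-free target, so it is an isomorphism. Thus $M$ is generated by its unique copy of $\rho_E$. By Nakayama's lemma this copy is not contained in $\mm M$, and therefore $w_E(P)$ is nonzero modulo $\mm I_P$. This proves (i).

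The subscheme defined in (ii) is finite over $Y$ and contains the universal cluster. The two have the same fibres: over the exceptional divisor by (i), and elsewhere because the action is free. The universal cluster is flat over $Y$, so they coincide by Nakayama's lemma.
\end{proof}

For instance, if $E_j$ and $E_{j+1}$ are exceptional and both have coefficient $1$ in the fundamental cycle, then $I_{P_j}=\Span{h,\ \mu_1,\ f^{r_{j+1}}}$ is generated by three Klein monomials, where $\mu_1$ belongs to $E_j$.

\subsection{From socles to corners}

Put $\tau_E=\rho_E\otimes\kappa^{-1}$ and $\psi_E=\chi_E\kappa^{-1}$. Using the chosen basis of $V_E$, we regard elements of $\Hom_G(\tau_E,S)$ as vectors $\gamma\in S^z$. The bundle $\RR_{\rho_E}\otimes\omega_Y$ is full, because it is globally generated and $H^1(\RR_{\rho_E}^\vee)=0$. Hence multiplication by $dx\wedge dy$ extends to an isomorphism
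\begin{equation}\label{eq:tau}
\RR_{\tau_E}\cong\RR_{\rho_E}\otimes\omega_Y .
\end{equation}
So for $\gamma\in\Hom_G(\tau_E,S)$, the form $(\theta_E\cdot\gamma)\,dx\wedge dy$ is a section of $L_E\otimes\omega_Y$. It vanishes at $P$ if the entries of $\gamma$ lie in $I_P$.

The first statement of the next proposition is a known consequence of Ishii's theorem, and the line bundle $\mathcal C$ in the proof was identified in \cite[Theorem 1.1]{IsN}. It is the second statement that we need.

\begin{prop}\label{prop:socle}
Let $P$ lie on the exceptional divisor. The socle of $S/I_P$ is $\bigoplus_{E\ni P}\tau_E$. If the entries of $\gamma\in\Hom_G(\tau_E,S)$ span the summand $\tau_E$, then the section $(\theta_E\cdot\gamma)\,dx\wedge dy$ of $L_E\otimes\omega_Y$ does not vanish at $P$.
\end{prop}

\begin{proof}
Let $S_1$ be the space of linear forms, and consider the Koszul complex
\[
\RR\otimes\kappa\longrightarrow\RR\otimes S_1\longrightarrow\RR .
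\]
Its fibre at $P$ has homology $\Tor_i^S(S/I_P,\C)$, which is zero if $P$ is not exceptional. The alternating sum of the terms is zero in the representation ring, since $S/I_P$ is the regular representation. For exceptional $P$ we have $\Tor_0=\rho_0$ and $\Tor_1=I_P/\mm I_P$, so $\Tor_2\cong\bigoplus_{E\ni P}\rho_E$. As $\Tor_2$ is the socle tensored with $\kappa$, the first statement follows.

Apply $\Hom_G(\rho_E,-)$ to the complex. The second map becomes surjective, and its kernel $\mathcal F$ is a bundle of rank $z$. The first map becomes $\alpha\colon\RR_{\tau_E}\to\mathcal F$. It is an isomorphism outside $E$ and has corank one at every point of $E$. So $\det\alpha$ has divisor $tE$ for some $t\ge1$, and there is an exact sequence of bundles on $E$
\[
0\longrightarrow\mathcal N\longrightarrow\RR_{\tau_E}|_E\longrightarrow\mathcal F|_E\longrightarrow\mathcal C\longrightarrow0
\]
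in which $\mathcal N$ and $\mathcal C$ have rank one. The fibre of $\mathcal N$ at $P$ is the line spanned by $\gamma$. The fibre of $\mathcal C$ is $\Hom_G(\rho_E,I_P/\mm I_P)$, so by Theorem \ref{thm:ideals} the vectors $w_E(P)$ give an isomorphism $L_E^{-1}|_E\cong\mathcal C$. Writing $b=-E^2$, we find
\[
\deg\mathcal N=\deg\mathcal C-tE^2=tb-1\geq b-1 .
\]
On the other hand $\RR_{\tau_E}|_E=\OO_E(b-1)\oplus\OO_E(b-2)^{z-1}$ by \eqref{eq:tau} and Lemma \ref{lem:bundle}. Therefore $\mathcal N$ is the first summand, which $\theta_E$ maps isomorphically to $(L_E\otimes\omega_Y)|_E$.
\end{proof}

This reduces the calculation of $\Gamma_P$ to a question about one-dimensional representations. Every global section of $L_E\otimes\omega_Y$ has the form $F\,dx\wedge dy$, with $F\in S$ semi-invariant of character $\psi_E$. We say that a $\psi_E$-semi-invariant $\Delta\in S$ \emph{detects} the point $P\in E$ if such a section vanishes at $P$ exactly when $(F,\Delta)=0$. We write $\theta_E^*\Delta=(\theta_1^*\Delta,\dots,\theta_z^*\Delta)$.

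\begin{lem}\label{lem:detect}
Let $P$ be an exceptional point, and suppose that $\Delta_E$ detects $P$ for each exceptional curve $E\ni P$. Then $\Gamma_P=\mathcal D(\theta_E^*\Delta_E:\ E\ni P)$.
\end{lem}

\begin{proof}
The span $\Theta$ of the entries of $\theta_E$ is a nonzero quotient of $\bigwedge^{z-1}\rho_E\cong\tau_E^\vee\otimes\psi_E$, so it is isomorphic to this irreducible representation. For an irreducible submodule $V\subset S$, consider the map
\[
\Theta\otimes V\longrightarrow\C,\qquad\theta\otimes F\longmapsto(\theta F,\Delta_E)=(F,\theta^*\Delta_E).
\]
It factors through the $\psi_E$-isotypic part of $\Theta\otimes V$. By Schur's lemma this part is zero unless $V$ is the image of some $\gamma\in\Hom_G(\tau_E,S)$, and it is then spanned by $\sum\theta_i\otimes\gamma_i$. So $V$ fails to be orthogonal to the entries of $\theta_E^*\Delta_E$ exactly when it is of this form and $(\theta_E\cdot\gamma)\,dx\wedge dy$ is nonzero at $P$. This never happens for $V\subset I_P$. By Proposition \ref{prop:socle}, it does happen when $V$ maps onto the summand $\tau_E$ of the socle.

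It follows that $J=\mathcal D(\theta_E^*\Delta_E: E\ni P)^\perp$ is a $G$-stable ideal containing $I_P$, and that $J/I_P$ contains none of the summands $\tau_E$. These summands are pairwise non-isomorphic, so $J/I_P$ meets the socle trivially. Hence $J=I_P$.
\end{proof}

\subsection{The homogeneous $G$-graphs}

\begin{thm}\label{thm:graphs}
Let $G\subset\GL(2,\C)$ be small. Let $e_j=\frac1n(r,s)$ and $e_{j+1}=\frac1n(u,v)$ be consecutive points on the branch of a line $y=0$ whose stabilizer has index $k$. Put $E=E_j$, $E'=E_{j+1}$ and
\[
\Delta=\bigl[x^{s-v-1+(k-1)r}\,y^{u-1}\bigr]_{\psi_E},\qquad
\Delta'=\bigl[x^{s-1+(k-1)u}\,y^{u-r-1}\bigr]_{\psi_{E'}} .
\]
Then
\[
\Gamma(r,s;u,v):=\mathcal D\bigl(\theta_E^*\Delta,\ \theta_{E'}^*\Delta'\bigr)
\]
is the closed $G$-graph of the point $E\cap E'$, where the term belonging to a non-exceptional curve is omitted. Every homogeneous closed $G$-graph is of this form.
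\end{thm}

\begin{proof}
We work in the chart \eqref{eq:chart} at $P_j$. Suppose that $E$ is exceptional. By Lemma \ref{lem:L}(i), the bundle $L_E\otimes\omega_Y$ is generated there by $f^r\,d\xi\wedge d\eta$. By \eqref{eq:chart} and \eqref{eq:f}, this is a unit times $\mathbf x\,dx\wedge dy$, where
\[
\mathbf x=(x^{k-1}y)^r\,x^{s-v-1}y^{u-r-1}=x^{s-v-1+(k-1)r}\,y^{u-1}.
\]
If $F\,dx\wedge dy$ is a global section, then $F/\mathbf x$ is an $H$-invariant Laurent polynomial which is regular at the origin of the chart. Therefore
\begin{equation}\label{eq:Fx}
F/\mathbf x\in\C[\xi,\eta].
\end{equation}
The section vanishes at $P_j$ exactly when the constant term of this polynomial is zero, that is, when $\mathbf x$ does not occur in $F$. Since $L_E\otimes\omega_Y$ is globally generated, $\mathbf x$ occurs in some $F$, so its exponents are nonnegative. As $(F,[\mathbf x]_{\psi_E})=|G|\,(F,\mathbf x)$, the polynomial $\Delta$ detects $P_j$.

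Suppose that $E'$ is exceptional. Then $L_{E'}\otimes\omega_Y$ is generated at $P_j$ by $f^ux^vy^{-u}\,d\xi\wedge d\eta$. This is a unit times $x^{s-1+(k-1)u}y^{u-r-1}\,dx\wedge dy$, and the same argument shows that $\Delta'$ detects $P_j$. Lemma \ref{lem:detect} gives the formula. The last statement follows from Lemma \ref{lem:Mac}, since every fixed point of $\C^*$ is a point $P_j$ on some branch.
\end{proof}

In particular, a general point of the central curve corresponds to a line with $p=1$, and its graph is
\[
\Gamma(0,N;1,1)=\mathcal D\bigl(\theta_{E'}^*[x^{|\overline G|+N-2}]_{\psi_{E'}}\bigr).
\]

\begin{exa}
Let $G=\mathrm{BD}_{42}(13)$, generated by $H=\Span{\frac1{42}(1,13)}$ and $(x,y)\mapsto(-y,x)$. On the branch of $y=0$ we have $k=2$ and $f=xy$. Take $(r,s;u,v)=(4,10;7,7)$. The entries of $\theta_E$ span the same space as $x,y$, and those of $\theta_{E'}$ the same space as $x^4,y^4$. The two monomials of the theorem are $x^6y^6$ and $x^{16}y^2$, so
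\[
\Gamma(4,10;7,7)=\mathcal D(x^6y^5,\,x^5y^6,\,x^{12}y^2,\,x^2y^{12}).
\]
This is the graph of type $B_2$ found in \cite{NdC1}, with ideal $\Span{x^6y^6,x^{13},y^{13},x^7y^3,x^3y^7}$.
\end{exa}

\begin{exa}\label{exa:I7}
Let $G$ be the group of order $840$ generated by the binary icosahedral group and the scalars of order $7$. Index the Klein forms by their degrees, as $f_{12},f_{20},f_{30}$. The character of a Klein monomial is determined by its degree modulo $14$. There are six exceptional curves, with the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|}
\hline
\text{branch}&e_j&\mu_0,\dots,\mu_z&\deg c_0,\dots,\deg c_z\\
\hline
f_{12}&\frac1{70}(1,29)&f_{12},\ f_{20}^2&40,\ 12\\
&\frac1{70}(3,17)&f_{12}^3,\ f_{20}f_{30},\ f_{12}^2f_{20}^2&39,\ 25,\ 11\\
\hline
f_{20}&\frac1{42}(1,29)&f_{20},\ f_{12}^4&48,\ 20\\
&\frac1{42}(2,16)&f_{20}^2,\ f_{12}^2f_{30},\ f_{12}^4f_{20}&41,\ 27,\ 13\\
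\hline
f_{30}&\frac1{28}(1,15)&f_{30},\ f_{12}^2f_{20},\ f_{12}^6&43,\ 29,\ 1\\
\hline
\text{centre}&\frac1{14}(1,1)&f_{12}^5,\ f_{20}^3,\ f_{12}^2f_{20}f_{30},\ f_{12}^4f_{20}^2&34,\ 34,\ 20,\ 6\\
\hline
\end{array}
\]
At the intersection of the first two curves we get
\[
I_P=\Span{f_{12}f_{30},\,f_{20}^2,\,xf_{12}^2,\,yf_{12}^2},\qquad
\Gamma(1,29;3,17)=\mathcal D\bigl(f_{12}^2,\ (\partial_xf_{12})^*\Delta',\ (\partial_yf_{12})^*\Delta'\bigr),
\]
where $\Delta'=[x^{61}y]_{\psi_{E'}}$. At the end of the branch of $f_{30}$ the ideal is $\Span{f_{12}^3f_{20},\,\partial_xf_{30},\,\partial_yf_{30}}$. In the coordinates of that branch, the graph $\Gamma(0,28;1,15)$ is spanned by the derivatives of positive order of $\sum_g(gx)^{56}$.
\end{exa}

\subsection{Groups containing reflections}\label{sec:refl}

Now let $G$ be any finite subgroup of $\GL(2,\C)$, and let $W\unlhd G$ be the subgroup generated by its reflections. We recall the classical facts \cite{Spr}. The ring $S'=S^W$ is a polynomial ring in homogeneous generators $x',y'$, which we choose so that $G'=G/W$ acts on them linearly and unitarily. This action is small. The ring $S$ is free over $S'$, on a $G$-stable graded subspace which is the regular representation of $W$. The Jacobian $\mathrm{jac}$ of $x',y'$ generates the $S'$-module of $W$-semi-invariants of character $\kappa^{-1}$, and it spans the socle of $S/\Span{x',y'}$. Define
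\[
T\colon S\to S',\qquad T(F)=\frac1{\mathrm{jac}}\sum_{w\in W}\kappa(w)\,wF .
\]
With respect to the Hermitian product of $S'=\C[x',y']$, the adjoint of $T$ is the finite sum
\[
T^*Q=\sum_{i,j}\bigl(Q,T(x^iy^j)\bigr)\frac{x^iy^j}{i!\,j!}.
\]
The first statement below is well known (compare \cite{Ish02}).

\begin{prop}\label{prop:refl}
The map $I'\mapsto I'S$ identifies $\Hilb{G'}$ with $\Hilb{G}$. If the closed $G'$-graph of $I'$ is $\mathcal D(Q_1,\dots,Q_t)$, then the closed $G$-graph of $I'S$ is $\mathcal D(T^*Q_1,\dots,T^*Q_t)$.
\end{prop}

\begin{proof}
If $S'/I'\cong\C[G']$, then $S/I'S\cong\mathrm{Ind}_W^G\,\C[W]=\C[G]$. Conversely, if $I$ defines a $G$-cluster and $I'=I\cap S'$, then $S'/I'=(S/I)^W\cong\C[G']$. The inclusion $I'S\subset I$ is an equality, since the colengths agree. The same argument applies to flat families.

The $S'$-bilinear form $T(F_1F_2)$ on $S$ is perfect, because modulo $\Span{x',y'}$ it is the socle pairing of a Gorenstein ring. Hence $F\in I'S$ if and only if $T(FS)\subset I'$. As $T(FS)$ is an ideal of $S'$, this holds if and only if $T(FS)$ is orthogonal to every $Q_i$. Equivalently, $F$ is orthogonal to $\mathcal D(T^*Q_1,\dots,T^*Q_t)$.
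\end{proof}

\section{Moving along the exceptional curves}\label{sec:cover}

It remains to join the graphs of Theorem \ref{thm:graphs} to each other.

\begin{thm}\label{thm:families}
Let $G$ be small. In the notation of Theorem \ref{thm:graphs}, suppose that $0<j<l$, and put $c=s-v-1+(k-1)r$. The closed $G$-graph of the point of $E=E_j$ with $\xi=\lambda\in\C^*$ is $\mathcal D(\theta_E^*\Delta_\lambda)$, where
\[
\Delta_\lambda=\Biggl[\ \sum_{0\le i<u/r}\overline\lambda^{\,i}\,\frac{x^{c+is}\,y^{u-1-ir}}{(c+is)!\,(u-1-ir)!}\Biggr]_{\psi_E}.
\]
These graphs and the graphs $\Gamma(r,s;u,v)$ are all the closed $G$-graphs.
\end{thm}

\begin{proof}
The form $\mathbf x\,dx\wedge dy$ generates $L_E\otimes\omega_Y$ along all of $E\setminus\{P_{j-1}\}$. So a section $F\,dx\wedge dy$ vanishes at our point exactly when the polynomial \eqref{eq:Fx} vanishes at $(\xi,\eta)=(\lambda,0)$. Its value there is $\sum_i\lambda^iF_i$, where $F_i$ is the coefficient in $F$ of $\mathbf x\xi^i=x^{c+is}y^{u-1-ir}$. This sum equals $(F,\Delta_\lambda)/|G|$. Thus $\Delta_\lambda$ detects the point, and Lemma \ref{lem:detect} applies. Every exceptional point has now been treated, so the list is complete by Lemma \ref{lem:Mac}.
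\end{proof}

Together with Proposition \ref{prop:refl}, this gives $\Gamma_P$ for every finite $G$ and every cluster $P$ supported at the origin. (If $G'$ is trivial, the only closed $G'$-graph is $\mathcal D(1)$.) We now select an open cover. The fixed locus of $\C^*$ on $Y=\Hilb{G}$ is smooth and lies over the origin, so it is a disjoint union of points and rational curves.

\begin{thm}\label{thm:cover}
Let $G\subset\GL(2,\C)$ be any finite subgroup, and let $m$ be the number of exceptional curves in $\Hilb{G}$.
\begin{enumerate}
\item[(i)] Take all the isolated fixed points of $\C^*$. On each fixed curve take an arbitrary point, and a second point outside a finite set depending on the first. This gives $m+1$ points $P$, and the open sets $U_{\Gamma_P}$ cover $\Hilb{G}$.
\item[(ii)] Every cover of $\Hilb{G}$ by open sets of homogeneous $G$-graphs, closed or not, has at least $m+1$ members.
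\end{enumerate}
\end{thm}

\begin{proof}
Suppose that there are $m_0$ isolated fixed points and $m_1$ fixed curves. The fixed locus has the same Euler number as the fibre over the origin, so $m_0+2m_1=m+1$.

(i) Let $P$ and $Q$ lie over the origin. Then $Q\in U_{\Gamma_P}$ if and only if the Hermitian product pairs $\Gamma_P$ and $\Gamma_Q$ perfectly, and this condition is symmetric in $P$ and $Q$. If $P$ lies on a fixed curve $C$, then $C\setminus U_{\Gamma_P}$ is a finite set $\{Q_1,\dots,Q_t\}$. All but finitely many $P'\in C$ belong to every $U_{\Gamma_{Q_i}}$, and for these $P'$ the symmetry gives $C\subset U_{\Gamma_P}\cup U_{\Gamma_{P'}}$.

So our open sets cover the fixed locus. They are $\C^*$-stable, since the graphs are homogeneous. The map $Y\to X$ is proper and $\C^*$ contracts $X$ to the origin, so every orbit in $Y$ has a fixed point in its closure. Hence the open sets cover $Y$.

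(ii) Let $\Gamma$ be homogeneous. Then $\Hom_G(\rho,\Gamma)$ gives a $\C^*$-equivariant trivialization of $\RR_\rho$ over $U_\Gamma$, for every $\rho$. Apply this to the special representations $\rho_E$ of $G/W$. The line bundle $\det\RR_{\rho_E}$ is trivial on $U_\Gamma$, and it has the same weight at all fixed points in $U_\Gamma$. Since it has degree $1$ on $E$, the set $U_\Gamma$ contains no exceptional curve.

Let $P,Q$ lie in different components of the fixed locus, and take the shortest chain of exceptional curves joining them. Some curve $E$ of this chain is not pointwise fixed, and the chain enters and leaves $E$ at its two fixed points. The weights of $\det\RR_{\rho_E}$ at these two points differ, because its degree on $E$ is $1$. Along the other curves of the chain the degree is $0$ and the weight does not change. So the weights at $P$ and $Q$ differ, and $U_\Gamma$ cannot contain both points.

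Each $U_\Gamma$ therefore meets at most one component of the fixed locus, and at least two such sets are needed for each fixed curve. A cover has at least $m_0+2m_1$ members.
\end{proof}

For a small non-cyclic group the cover consists of $m-1$ graphs at the isolated fixed points and two on the central curve. For the group of Example \ref{exa:I7} this makes seven graphs. For $\mathrm{BD}_{42}(13)$ it makes six, against seven in \cite{NdC1}, where three graphs are placed on the central curve.

\begin{rem}
The graphs of \cite{Nak01,NdC1} are homogeneous, and this hypothesis cannot be dropped from (ii). Indeed, for large $d$, a general copy of $\C[G]$ among the polynomials of degree at most $d$ is a $G$-graph whose open set contains any prescribed finite set. Since $Y$ is a surface, three such graphs cover it. We have not determined whether two always suffice.
\end{rem}

\section{Special representations and graded characters}\label{sec:char}

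We return to a small group $G$, and determine the degrees in which each representation occurs in $\Gamma(r,s;u,v)$. For binary dihedral subgroups of $\SL(2,\C)$ these degrees are tabulated in \cite{BM}. Put
\[
\delta_E=\frac1z\sum_{i=0}^z\deg\mu_i .
\]

\begin{lem}\label{lem:char}
The entries of $c_i$ have degree $\delta_E-\deg\mu_i$. If $\lambda$ is either eigenvalue of $g\in G$ on $S_1$, then
\[
\tr\rho_E(g)=\sum_{i=0}^z\lambda^{\delta_E-\deg\mu_i}-\lambda^{\delta_E}\chi_E(g)^{-1}.
\]
\end{lem}

\begin{proof}
The graded representation $V_E$ is irreducible, so it lies in a single degree $\delta$. The minor omitting $c_0$ is $\mu_0$, which gives $\sum_{i\ge1}(\delta-\deg\mu_i)=\deg\mu_0$, and so $\delta=\delta_E$. The complex
\[
0\to S\otimes V_E\to\bigoplus_iS(-\deg\mu_i)\to S\otimes\chi_E^{-1}\to0
\]
is graded, $G$-equivariant, and exact away from the origin. Act on it by $g$, followed by multiplication by $\lambda^{-d}$ in degree $d$. This automorphism fixes a nonzero point of $\C^2$. The alternating sum of its traces on the fibres at that point is zero, which is the stated formula.
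\end{proof}

\begin{thm}\label{thm:char}
In the notation of Theorem \ref{thm:graphs}, let $\Gamma=\Gamma(r,s;u,v)$ and put
\[
q=s-r,\qquad q'=u-v,\qquad d=\delta_E-kr,\qquad d'=\delta_{E'}-ku+q' .
\]
Then for $g\in G$
\[
\sum_{i\ge0}\tr(g|\Gamma_i)\,t^i=
\frac{1-t^{z_Eq'+z_{E'}q}-\tr\rho_E(g)\,t^{d}(1-t^{q'})-\tr\rho_{E'}(g)\,t^{d'}(1-t^{q})}{\det(1-tg|S_1)},
\]
where $z$ and $\rho$ are taken to be zero for a non-exceptional curve.
\end{thm}

\begin{proof}
The numerator is the alternating sum of the graded characters of $\Tor^S_i(S/I_{P_j},\C)$, so we need their degrees. The functions $\xi,\eta$ have degrees $q,q'$. The invariant generator $h$ is a unit times $\eta^{z_E}\xi^{z_{E'}}$, so it has degree $z_Eq'+z_{E'}q$. By Theorem \ref{thm:ideals}, Lemma \ref{lem:char} and \eqref{eq:degmu}, the generators $\rho_E$ and $\rho_{E'}$ have degrees $d$ and $d'$.

Let $\gamma$ be homogeneous and span the summand $\tau_E$ of the socle. By Proposition \ref{prop:socle} we have $(\theta_E\cdot\gamma,\Delta)\ne0$, so $\deg\theta_E+\deg\gamma=kr+q+q'-2$. By \eqref{eq:theta}, $\deg\theta_E=kr+q-d$. Hence $\rho_E$ occurs in $\Tor_2$ in degree $\deg\gamma+2=d+q'$. In the same way, $\deg\Delta'=ku+q-2$ and $\deg\theta_{E'}=ku-d'$ show that $\rho_{E'}$ occurs in $\Tor_2$ in degree $d'+q$.
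\end{proof}

Finally, after a general choice of coordinates, these multiplicities alone are enough to write down a basis of the cluster.

\begin{col}
Let $P$ be a fixed point, and let $a(\rho,d)$ be the multiplicity of the irreducible representation $\rho$ in $(\Gamma_P)_d$, as given by Theorem \ref{thm:char}. Choose idempotents $\iota_\rho\in\C[G]$ with $\C[G]\iota_\rho\cong\rho$. Let $x,y$ be any linear coordinates such that the line $x=0$ avoids a certain finite set. Then the images of the polynomials
\[
\iota_\rho\bigl(x^{d-i}y^i\bigr),\qquad 0\le i<a(\rho,d),
\]
generate irreducible $G$-modules whose direct sum is $S/I_P$. Moreover the monomials $x^{d-i}y^i$ with $0\le i<\dim(\Gamma_P)_d$ are a basis of $S/I_P$.
\end{col}

\begin{proof}
Let $K\subset S_d$ be a subspace of codimension $a$. Outside the finitely many zeros in $\PP^1$ of its Wronskian, no nonzero element of $K$ vanishes to order $\dim K=d+1-a$ or more. So if $x=0$ is not one of these zeros, the monomials $x^{d-i}y^i$ with $i<a$ span a complement to $K$. Apply this to the kernels of the surjections $S_d\to\iota_\rho(S/I_P)_d$ and $S_d\to(S/I_P)_d$. Only finitely many of these maps are nonzero.
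\end{proof}

\end{document}
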